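\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\D}{\nabla}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\title{The optimal coupling constant for\\ harmonic Ricci flow on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how large the coupling constant $\alpha$ in
\[
\partial_tg=-2\mathrm{Rc}+2\alpha\D\phi\otimes\D\phi,\qquad \partial_t\phi=\tau_g\phi
\]
must be to prevent singularities on a closed surface. Let $A(N)$ be the least area of a non-constant harmonic two-sphere in the target. If $\alpha A(N)\ge2\pi$, the flow stays smooth unless its area tends to zero. The constant $2\pi$ cannot be lowered in any positive genus. For the round unit two-sphere as target the threshold is smaller: singularities with positive area occur if and only if $\alpha<1/4$.
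\end{abstract}

\section{Introduction and main results}
Let $M^m$ and $(N^n,\gamma)$ be closed and connected. The harmonic Ricci flow evolves a metric $g$ on $M$ and a map $\phi:M\to N$ by
\begin{equation}
\partial_tg=-2\mathrm{Rc}+2\alpha\D\phi\otimes\D\phi,\qquad\partial_t\phi=\tau_g\phi.\tag*{$(RH)_\alpha$}
\end{equation}
It was introduced by M\"uller \cite{Mu}, who proved two regularity theorems. First, if the sectional curvature of $N$ is at most $c_0>0$ and $\alpha\ge mc_0$, then $|\D\phi|$ stays bounded. Second, if $\alpha(t)\ge\underline\alpha>0$ is non-increasing, then the flow continues as long as the curvature of $g$ is bounded.

Zhu and Cheng \cite{ZC} showed that a Ricci bound suffices in the second theorem. Bounded scalar curvature was studied by Li \cite{Li}, and Type I singularities by Di Matteo \cite{DM}. For $m\ge3$ no choice of $\alpha$ can make a curvature hypothesis superfluous, because constant maps give the Ricci flow with its neckpinches.

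Surfaces are different. Buzano and Rupflin \cite{BR} proved that on a surface of positive genus the flow is smooth for all time if $\alpha>2c_0$. To our knowledge this is the best previous result. Schiemanowski \cite{Sch} gave a blow-up criterion for arbitrary $\alpha$, and recorded that it was unknown whether finite time singularities occur for smaller $\alpha$.

The purpose of this article is to find the optimal range. Let $m=2$ and let $[0,T)$ be the maximal interval of existence. If $T<\infty$, the area has a limit as $t\nearrow T$. We call $T$ a \emph{local singularity} if this limit is positive. If $\chi(M)\le0$, the area does not decrease, so every finite time singularity is local. Put
\[
A(N)=\inf\Big\{\tfrac12\int_{S^2}|\D\psi|^2\ :\ \psi:S^2\to N\text{ harmonic and non-constant}\Big\}\in(0,\infty].
\]

\begin{thm}\label{A}
Let $M$ be a closed surface and let $\alpha(t)\ge\underline\alpha>0$ be non-increasing. If $\underline\alpha A(N)\ge2\pi$, then no solution of $(RH)_\alpha$ has a local singularity. In particular, every solution exists for all time if $\chi(M)\le0$.
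\end{thm}

Harmonic spheres are branched minimal immersions, so the Gauss--Bonnet formula gives $A(N)\ge4\pi/c_0$. Thus $\underline\alpha\ge c_0/2$ suffices. If $N$ has no harmonic spheres, every $\underline\alpha>0$ does. Both $2\pi$ and $c_0/2$ are optimal.

\begin{thm}\label{B}
Let $M$ be a closed oriented surface of positive genus. There is a closed five-manifold $N$ with sectional curvature at most $1$ and $A(N)=4\pi$ such that, for every constant $\alpha\in(0,\frac12)$, a non-empty open set of initial data develops a local singularity.
\end{thm}

For a particular target the threshold can be smaller. We determine it in the model case, including the endpoint.

\begin{thm}\label{C}
Let $N$ be the round unit two-sphere and let $\alpha>0$ be constant.
\begin{itemize}
\item[i)] If $\alpha\ge\frac14$, no solution on any closed surface has a local singularity.
\item[ii)] If $\alpha<\frac14$, there are solutions on $M=S^2$ with a local singularity.
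\end{itemize}
\end{thm}

We do not determine the threshold of every individual target, and the examples in ii) are constructed only on the sphere. Unlike \cite{BR}, we do not treat non-monotone coupling functions.

Section 2 collects evolution equations and describes a static bubble. In Section 3 we show that every local singularity is modelled on such a bubble, which proves Theorem \ref{A}.

Section 4 contains the singular solutions. For Theorem \ref{B} we adapt an idea of Topping \cite{To1} from the harmonic map flow: a warped product target separates a bubble from the rest of the map, and the no-neck property then forbids long-time existence. Theorem \ref{C} ii) is a barrier argument in the spirit of Chang, Ding and Ye \cite{CDY}.

Section 5 proves Theorem \ref{C} i), without any symmetry assumption. Its closest analogues are the absence of blow-up for equivariant harmonic map flow of degree at least two \cite{GGT,Sa} and for Yang--Mills flow in dimension four \cite{Wa}. As Song and Waldron \cite{SW} do for the harmonic map flow, we estimate the antiholomorphic part of $\D\phi$. The main step combines magnetic Hardy inequalities as in \cite{LW} with the sharp Wente inequality \cite{To3}.

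\section{Evolution equations and special solutions}
\subsection{The flow on a surface}
Let $K$ be the Gauss curvature, write $\tau=\tau_g\phi$, and put
\[
e=\tfrac12|\D\phi|^2,\quad \sT=\D\phi\otimes\D\phi-eg,\quad S=2K-2\alpha e,\quad \dd=|\tau|^2+\alpha|\sT|^2 .
\]
We write $|\Omega|$ for the area of a set, $E(\Omega)=\int_\Omega e$, $E=E(M)$ and $D=\int_M\dd$. Integrals and norms refer to $g(t)$ unless stated otherwise.

The flow reads $\partial_tg=-Sg+2\alpha\sT$, so $\partial_tdV=-S\,dV$. By \cite[Section 4]{Mu},
\begin{equation}\label{S}
\partial_tS=\Delta S+S^2+\sigma,\qquad \sigma=2\alpha\dd-2\dot\alpha e\ge0 .
\end{equation}
The identity $\dv\sT=\langle\tau,\D\phi\rangle$ and the variation formula for $K$ give
\begin{gather}
\partial_t(e\,dV)=(\dv\dv\sT-\dd)\,dV,\qquad \partial_t(K\,dV)=(\tfrac12\Delta S+\alpha\dv\dv\sT)\,dV,\label{eK}\\
\partial_t(\Delta f\,dV)=\big(\Delta\partial_tf-2\alpha\dv(\sT\D f)\big)dV,\label{Lap}\\
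\frac d{dt}\int|\D f|^2=-2\int f\,\partial_t(\Delta f\,dV)+2\alpha\int\sT(\D f,\D f)\label{Coul}
\end{gather}
for any time-dependent function $f$. Together with the maximum principle, we obtain
\begin{equation}\label{basic}
E'=-D,\qquad |M|'=2\alpha E-4\pi\chi(M),\qquad S\ge\max\{\min S(0),-1/t\}.
\end{equation}

\begin{rem}
In any dimension, let $\lambda_1,\dots,\lambda_d$ be the singular values of $\D\phi$, where $d=\min(m,n)$. The curvature term in the evolution of $|\D\phi|^2$ is at most $2c_0\sum_{i\ne j}\lambda_i^2\lambda_j^2\le2(d-1)c_0|\D\phi\otimes\D\phi|^2$. Hence $\alpha\ge(d-1)c_0$ already bounds $|\D\phi|$. The projection $S^d\times T^{m-d}\to S^d\subset S^n$ shows that this is optimal. On surfaces this argument stops at $\alpha=c_0$.
\end{rem}

\subsection{Maps to the round sphere}
Let $M$ be oriented and $N=S^2$. Write $\D\phi=\sqrt2(v_++v_-)$, with $v_+$ complex linear and $v_-$ antilinear, and put $e_\pm=|v_\pm|^2$ and $E_\pm(\Omega)=\int_\Omega e_\pm$. Then $e=e_++e_-$, the Jacobian is $J=e_+-e_-$, and $|\sT|^2=8e_+e_-$.

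The field $v_\mp$ is a section of a Hermitian line bundle with curvature $K\pm J$. Its divergence is a constant multiple of $\tau$. If $K\ge-C$, the Bochner--Kodaira identity therefore gives, for any cut-off function $\chi$,
\begin{equation}\label{Boch}
\int\chi^2|\D v_\pm|^2\le C'\int\chi^2\big(|\tau|^2+e_\pm+e_\pm^2\big)+C'\int|\D\chi|^2e_\pm .
\end{equation}

Let $\D_t$ be the covariant time derivative, corrected by Uhlenbeck's trick so that $g$ is parallel. The commutator identities of \cite{Mu} give
\[
(\D_t-\Delta)\D_i\phi=2e\D_i\phi-(1+\alpha)\langle\D_i\phi,\D_j\phi\rangle\D_j\phi .
\]
On the signed singular values $(a,b)$ the right side acts as $(ab^2-\alpha a^3,\ a^2b-\alpha b^3)$. Since $e_\pm=(a\pm b)^2/4$, we obtain
\begin{equation}\label{v}
(\D_t-\Delta)v_\pm=-V_\pm v_\pm,\qquad V_\pm=(1+3\alpha)e_\mp-(1-\alpha)e_\pm .
\end{equation}

The inverse stereographic projection together with $g=(1+|z|^2)^{-2\alpha}|dz|^2$ is a static solution on $\mathbb C$. For $\alpha<\frac12$ it is asymptotic to a cone of angle $2\pi(1-2\alpha)$. At distance $r$ the map differs from its limit by about $r^{-k}$, where $k=1/(1-2\alpha)$. So it resembles a $k$-equivariant harmonic map, and $k\ge2$ means $\alpha\ge\frac14$. This comparison only serves as motivation.

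\subsection{Two tools}
We use the following theorem of Wang, Wei and Zhang.

\begin{thm}[{\cite[Theorem 1.1 and Section 2]{WWZ}}]\label{WWZ}
Consider maps from a Euclidean disc to $N$ with bounded energy and with tension fields bounded in $L^q$ for some $q>1$. Locally, a subsequence converges as a bubble tree to its weak limit and finitely many harmonic spheres. Both the energy and the oscillation on the necks tend to zero.
\end{thm}

The second tool is the estimate of Brezis and Merle \cite{BM}, a consequence of Jensen's inequality. Let $\kappa\ge0$ be a measure of mass $2\pi\theta$ on a Euclidean disc $B$ of radius $r$. Then
\begin{equation}\label{BM}
U(z)=\frac1{2\pi}\int\log\frac{2r}{|z-a|}\,d\kappa(a)\ge0\ \text{ on }B,\qquad \fint_B\ee^{2pU}\le C(p\theta)\quad\text{if }p\theta<1 .
\end{equation}

\section{First results about singularities}
In this section $\alpha(t)\ge\underline\alpha>0$ is non-increasing and $T$ is a local singularity. The positive constants $c,C$ and those implicit in $\lesssim$ may depend on the solution, but not on $t$. Fix $C_0>0$ with $S\ge-2C_0$, so that $K+C_0\ge\alpha e$. By (\ref{basic}), we have $c\le|M|\le C$, $\|S\|_1\le C$ and $\int_0^TD\,dt<\infty$.

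\subsection{Non-collapsing}
The following argument is modelled on Topping's diameter estimate \cite{To2}.

\begin{lemma}\label{nc}
The diameter of $g(t)$ is bounded, and $|B_g(x,r)|\ge cr^2$ for $r\le1$.
\end{lemma}
\begin{proof}
Entropy monotonicity \cite[Section 7]{Mu} gives $\mu_\alpha(g(t),\phi(t),r^2)\ge-C$ for $r\le1$. That is,
\[
\int\big(r^2(4|\D w|^2+Sw^2)-w^2\log w^2\big)\ge\log r^2-C\qquad\text{if }\|w\|_2=1 .
\]
Insert a multiple of $(1-d_g(x,\cdot)/r)^+$ and write $B=B_g(x,r)$. The Bishop--Gromov and Jensen inequalities yield
\[
\log\frac{r^2}{|B|}\le C+\frac{Cr^2}{|B|}\int_BS^+ .
\]
Fix a small $\kappa>0$. Either $|B_g(x,1)|\ge\kappa$, or $|B|=\kappa r^2$ for some $r<1$, and then $\int_BS^+\ge c$. So the measure $(1+S^+)dV$, whose total mass is bounded, gives every unit ball mass at least $c$. This bounds the diameter. Bishop--Gromov comparison gives the second claim.
\end{proof}

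Since $K\ge-C_0$, the isoperimetric, Sobolev and Gagliardo--Nirenberg inequalities now hold uniformly in $t$. The Green's function satisfies $|\D G|\lesssim1/d_g$, by the heat kernel estimates of \cite{LY}. Let $\Delta f=w$ and $\int f=0$. Bochner's formula and Young's inequality give
\begin{equation}\label{pot}
\begin{gathered}
\|f\|_\infty+\|\D f\|_{H^1}+\|\sqrt e\,\D f\|_2\lesssim\|w\|_2,\qquad \|f\|_2+\|\D f\|_{3/2}\lesssim\|w\|_1,\\
\|\D f\|_\infty\lesssim\|w\|_\infty,\qquad\|\D f\|_4^2\lesssim\|w\|_1\|w\|_2 .
\end{gathered}
\end{equation}
For the last bound, split the kernel $1/d_g$ at a suitable distance.

\subsection{The scalar $S$ does not concentrate}
\begin{lemma}\label{Snc}
For every $\eps>0$ there is $C_\eps$ such that $\int\chi|S|\le\eps+C_\eps\|\chi\|_{H^1}$ for all $t<T$ and all Lipschitz functions $0\le\chi\le1$.
\end{lemma}
\begin{proof}
Choose $t_1<T$ with $\int_{t_1}^T\!\int\sigma\le\eps$. For $t\le t_1$ the claim is clear. For $t\ge t_1$, solve $\partial_ts=\Delta s+Ss$ with $s(t_1)=S(t_1)$. By (\ref{S}), $S-s\ge0$ and $\int(S-s)\le\eps$. The integral of $s$ is constant, so its mean $\bar s$ is bounded.

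Let $\Delta f=s-\bar s$ with $\int f=0$, and put $I=\|\D f\|_2^2$. We have $\|\D f\|_4^2\lesssim I^{1/2}\|\Delta f\|_2$ by the Gagliardo--Nirenberg inequality. Hence (\ref{Coul}) and (\ref{pot}) give
\[
I'=-2\|\Delta f\|_2^2-2\bar s\int fS+2\alpha\int\sT(\D f,\D f)\le C+CDI .
\]
Thus $I$ is bounded. Finally, $\int\chi S\le\eps+\bar s\int\chi+I^{1/2}\|\D\chi\|_2$ and $|S|\le S+4C_0$.
\end{proof}

\subsection{Singularity models}
\begin{prop}\label{model}
Let $\alpha_T=\lim_{t\to T}\alpha(t)$. Along some sequence $t_j\nearrow T$, pointed blow-ups of $(M,g(t_j),\phi(t_j))$ converge smoothly to a complete conformal metric on $\mathbb C$ and a non-constant harmonic map $\phi_\infty$. They satisfy $K=\alpha_Te$ and $\alpha_TE(\phi_\infty)<2\pi$.
\end{prop}
\begin{proof}
By \cite[Section 6]{Mu}, $K$ is unbounded. Choose $(x_j,t_j)$ with $K(x_j,t_j)=\max_{M\times[0,t_j]}K\to\infty$, and rescale parabolically so that this maximum is $1$. The derivative estimates of \cite[Section 6]{Mu} and Lemma \ref{nc} give a complete subsequential limit. It has $K\ge0$, has $K=1$ at the base point, and satisfies $|B(r)|\ge cr^2$ for all $r$.

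The integral $\int D\,dt$ is scale invariant and finite, so $\tau=0$ and $\sT=0$ in the limit. Lemma \ref{Snc} with logarithmic cut-off functions gives $S=0$. Hence $K=\alpha_Te$, and $\phi_\infty$ is non-constant.

A complete, non-compact, non-flat surface with $K\ge0$ is conformally $\mathbb C$. Its total curvature is $2\pi(1-\beta)$, where $\beta=\lim_{r\to\infty}|B(r)|/\pi r^2$; see \cite{Hu,SST}. Here $\beta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \cite{SU}, $\phi_\infty$ extends to a harmonic sphere. So a local singularity forces $\underline\alpha A(N)<2\pi$.
\end{proof}

\section{Finite time singularities}
From now on $\alpha$ is constant. If a solution exists for all time, then $|M|/t\to2\alpha E(\infty)-4\pi\chi(M)$ by (\ref{basic}). Hence
\begin{equation}\label{late}
S+\frac1t\ge0,\qquad\int\Big(S+\frac1t\Big)dV\to0\quad\text{as }t\to\infty .
\end{equation}

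\subsection{A warped product target}
\begin{proof}[Proof of Theorem \ref{B}]
Let $\Sigma$ be $M$ with a metric $\gamma_\Sigma$ of constant non-positive curvature. On $N=(\mathbb R/2\pi\mathbb Z)\times\Sigma\times S^2$ put
\[
\gamma=dw^2+f_1^2\gamma_\Sigma+f_2^2\gamma_{S^2},\qquad f_1=1+\tfrac{1-\cos w}{10},\quad f_2=1+\tfrac{1+\cos w}{10}.
\]
The curvature operator has eigenvalues $-f_i''/f_i$, $(K_i-f_i'^2)/f_i^2$ and $-f_1'f_2'/f_1f_2$, where $K_i$ are the curvatures of the two fibres. All are at most $1$. The spheres $\{\pi\}\times\{x\}\times S^2$ are totally geodesic and have area $4\pi$. So $A(N)=4\pi$.

Consider maps $\phi=(w,\phi_1,\phi_2)$ with $\phi_1$ homotopic to the identity and $\deg\phi_2=1$. With $E_*=|\Sigma|+4\pi$ we have
\begin{equation}\label{split}
E-E_*=\tfrac12\int|\D w|^2+\sum_{i=1}^2\int(f_i^2-1)e(\phi_i)+\big(E(\phi_1)-|\Sigma|\big)+\big(E(\phi_2)-4\pi\big),
\end{equation}
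and all terms are non-negative. The sum can be made arbitrarily small. Take $g=\gamma_\Sigma$ and $\phi_1=\mathrm{id}$, concentrate $\phi_2$ in a tiny disc, and let $w$ pass from $\pi$ on this disc to $0$ by a logarithmic cut-off. We claim that, for $\delta=\delta(\alpha)$ small, all such initial data with $E<E_*+\delta$ have $T<\infty$.

Otherwise there are immortal solutions whose initial energies tend to $E_*$. On each of them $\liminf_{t\to\infty}tD(t)=0$. Choose suitable late times and divide the metric by $t$. By (\ref{late}) we obtain pairs $(g_j,\phi^j)$ of bounded area with
\[
E\to E_*,\qquad\|\tau\|_2\to0,\qquad S+1\ge0,\qquad\int(S+1)\to0 .
\]
Write $g_j=\ee^{2u}\bar g_j$, where $\bar g_j$ has constant curvature and area one. The map $\phi_1$ has bounded energy and sends essential curves to curves of length at least $c$. So essential annuli have bounded modulus. By the collar lemma and Mumford's compactness theorem, we may assume that $\bar g_j$ converges smoothly after pulling back by diffeomorphisms.

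By the Courant--Lebesgue lemma, each $\bar g_j$-disc of small radius $r$ lies in a disc $B$ for which $\phi_1(\partial B)$ has length $O(|\log r|^{-1/2})$. Lift $\phi_1|_B$ to the universal cover of $\Sigma$. The isoperimetric inequality there bounds the integral of its Jacobian by $C/|\log r|$. By (\ref{split}), the antiholomorphic energy of $\phi_1$ tends to zero, and so
\[
E(B)\le4\pi+C/|\log r|+o(1).
\]
Now $K\le\alpha e+\frac12(S+1)$ and $4\pi\alpha<2\pi$. Hence, for some $\eta>0$ and all large $j$, discs of a fixed small radius satisfy $\int K^+\le2\pi-\eta$.

The $\bar g_j$-mean of $u$ is bounded above by Jensen's inequality. Green's representation of $u$ and (\ref{BM}) therefore bound $\ee^{2u}$ in $L^p(\bar g_j)$ for some $p>1$. By H\"older's inequality, $\tau_{\bar g_j}\phi^j=\ee^{2u}\tau$ is bounded in $L^q(\bar g_j)$, where $\frac1q=\frac12+\frac1{2p}<1$.

Apply Theorem \ref{WWZ} in isothermal charts. Since $\int|\D w|^2\to0$, the function $w$ is constant on every component of the limit. Its oscillation on the necks tends to zero, so a subsequence of the functions $w$ converges uniformly to a constant $w_\infty$. Then (\ref{split}) forces $f_1(w_\infty)=f_2(w_\infty)=1$, which is impossible.
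\end{proof}

\subsection{Rotationally symmetric solutions}
\begin{proof}[Proof of Theorem \ref{C} ii)]
Let $\alpha<\frac14$ and fix an integer $d>1/\alpha$. On $M=S^2$ consider
\[
g=ds^2+\rho^2d\theta^2,\qquad\phi=(\sin h\cos\theta,\ \sin h\sin\theta,\ \cos h),
\]
where $h$ runs from $0$ at one pole to $d\pi$ at the other. The flow preserves this form. Put $p_\pm=\frac12(h_s\pm\rho^{-1}\sin h)$, so that $e_\pm=p_\pm^2$. The flow equations and (\ref{v}) give
\begin{gather}
\rho^2(\partial_t-\Delta)h=-\sin h\cos h,\qquad\rho\,(\partial_t-\Delta)\rho=\alpha\sin^2h-\rho_s^2,\label{hrho}\\
(\partial_t-\Delta)p_\pm=-\big(\rho^{-2}(\rho_s\mp\cos h)^2+V_\pm\big)p_\pm .\label{ppm}
\end{gather}
Moreover, $E=4\pi d+\pi\int(h_s-\rho^{-1}|\sin h|)^2\rho\,ds$. Thus the area increases, by (\ref{basic}).

Choose initial data with $p_\pm\ge0$ and $E<4\pi d+\delta$, where $\delta\le1$ is fixed below. To obtain them, solve $\rho h_s=\Phi(h)$, where $\Phi\ge|\sin h|$ is smooth and positive on $(0,d\pi)$ and equals $|\sin h|$ except very near $\pi,\dots,(d-1)\pi$. Testing (\ref{ppm}) with the negative part of $p_\pm$ shows that $p_\pm\ge0$ is preserved. By the strong maximum principle, $p_->0$ and $h_s>0$ away from the poles for $t>0$. Suppose that $T=\infty$.

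\emph{Step 1: constants.} Fix $\sigma_0\in(\frac12,1-2\alpha)$ and $\sigma_1=2+2\alpha d$. Choose $b\in(0,1)$ with $2b\sigma_0\ge1$ and $(1-b)\sigma_1<1$. Then $b\sigma>|\sigma-1|$ on $[\sigma_0,\sigma_1]$. So we can choose $\vartheta\in(0,1)$ and then $\delta$ so small that
\begin{gather*}
b^2\sigma^2-(\sigma+\cos h)^2>8\vartheta^2\quad\text{for }\sigma\in[\sigma_0,\sigma_1],\ |h-\pi|\le\vartheta,\\
1-\tfrac\alpha{2\pi}(4\pi+\pi\vartheta^2+\delta)>\sigma_0 .
\end{gather*}
The set $\{h\le\pi+\vartheta\}$ has energy at most $4\pi+\pi\vartheta^2+\delta$. By Gauss--Bonnet, $2\pi(1-\rho_s)$ is the integral of $K=\frac12S+\alpha e$ over the enclosed cap. Hence (\ref{late}) gives $t_1$ such that
\[
\sigma_0\le\rho_s\le\sigma_1\quad\text{on }\{h\le\pi+\vartheta\}\text{ for }t\ge t_1 .
\]
There, $\rho^2$ is comparable to the area of the cap, so $\rho^2\le Ct$.

\emph{Step 2: a barrier.} On $\{|h-\pi|\le\vartheta,\ t\ge t_1\}$ let
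\[
w=c_1t^{-(1+b)/2}\rho^b(h-\pi+\vartheta).
\]
Take $c_1>0$ so small that $\rho w\le\frac12\sin\vartheta$, and $w<p_-$ at time $t_1$. Then $w<p_-$ on both lateral boundaries as well, since $\rho p_-=\rho p_+-\sin h\ge\sin\vartheta$ at $h=\pi+\vartheta$. By (\ref{hrho}),
\[
\rho^2(\partial_t-\Delta)w\le(b\alpha\sin^2h-b^2\rho_s^2)w-c_1t^{-(1+b)/2}\rho^b\big(\sin h\cos h+2b\rho_s\rho h_s\big).
\]
The last bracket is non-negative, because $\rho h_s\ge|\sin h|$ and $2b\rho_s\ge1$.

At a first point where $p_-=w$, we have $\rho p_+=\rho w+\sin h\le2\vartheta$, so $\rho^2V_-\le7\vartheta^2$. Then (\ref{ppm}) and Step 1 give $(\partial_t-\Delta)(p_--w)>0$ there, a contradiction. Hence $p_->w$ throughout.

\emph{Step 3: a virial inequality.} Let $h_1=\pi-\vartheta/2$. Define a Lipschitz function $\chi\ge0$ by $\chi'=-1$ on $(0,\frac\pi2)$, $\chi'=-\sin h$ on $(\frac\pi2,h_1)$, and $\chi=0$ beyond $h_1$. Put $\mathcal A=\int\chi(h)\,dV>0$. Regard $\xi=2\rho p_-=\rho h_s-\sin h\ge0$ as a function of $h$. Then
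\[
\mathcal A'+\int S\chi(h)\,dV=2\pi\int_0^{h_1}\chi'\Big(\xi'+\frac{\xi\cos h}{\xi+\sin h}\Big)dh .
\]
The integrand is at most $-\xi'$ on $(0,\frac\pi2)$, and at most $-(\xi\sin h)'$ on $(\frac\pi2,h_1)$. So the right side is at most $-2\pi\xi(h_1)\sin h_1$.

By Step 2, $\xi(h_1)\ge c\,(\rho(h_1)^2/t)^{(1+b)/2}$. By Step 1, $\mathcal A\le C\rho(h_1)^2$. As $S\ge-1/t$, the function $a=\mathcal A/t$ satisfies $ta'\le-ca^{(1+b)/2}$. Since $b<1$, it reaches zero in finite time. This contradiction shows that $T<\infty$.
\end{proof}

\section{Long-time existence for the round sphere}
We now prove Theorem \ref{C} i). By Theorem \ref{A} we may assume $\frac14\le\alpha<\frac12$. Passing to a double cover, we may assume that $M$ is oriented. Suppose that $T$ is a local singularity, and keep the conventions of Section 3.

Put $\Lambda=1+D(t)$, which is integrable in time. We prove estimates on each time slice with error terms linear in $\Lambda$, and then apply Gronwall's lemma twice.

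\subsection{The conformal factor}
Write $g=\ee^{2u}\bar g$, where $\bar g$ has constant curvature and area one. On the sphere, use Hersch's lemma to choose $\bar g$ so that $dV$ has centre of mass zero. In this section, discs $B(x,r)$, their multiples, the distance $\bar d$ and averages $\fint$ refer to $\bar g$. The area $|B|$ still refers to $g$.

\begin{lemma}\label{conf}
The injectivity radius of $\bar g$ is bounded below and $u\ge-C$. There are $r_0,\eta>0$ and $p>1$ such that every disc $B$ of radius at most $r_0$ satisfies
\begin{equation}\label{RH}
\int_B(K+C_0)\le2\pi-\eta,\qquad\Big(\fint_B\ee^{2pu}\Big)^{1/p}\lesssim\inf_B\ee^{2u}.
\end{equation}
If $\int_{2B}(K+C_0)\le1$, the second inequality also holds with $p=6$.
\end{lemma}
\begin{proof}
In positive genus, Lemma \ref{nc} and Cheeger's lemma bound the $g$-length of essential curves from below. So essential annuli have bounded modulus, and the collar lemma bounds the injectivity radius of $\bar g$. The complement of a small disc then contains an essential annulus of definite modulus, so it has $g$-area at least $c$. On the sphere, the latter follows from the normalisation.

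For $a(r)=|B(x,r)|$ and small $r$, the isoperimetric and Cauchy--Schwarz inequalities now give $a\lesssim ra'$. Thus $a(r)\lesssim r^c$. Let $\kappa=(K+C_0)dV$, a non-negative measure of bounded mass, and let $\bar u=\fint_Mu$. Green's representation gives
\[
u=\bar u+U+O(1),\qquad U(x)=-\frac1{2\pi}\int\log\bar d(x,\cdot)\,d\kappa .
\]
Jensen's inequality gives $\bar u\le C$. The points $x$ with $\kappa(B(x,2\rho))>\pi$ lie in boundedly many discs of radius $4\rho$. For a small fixed $\rho$ these cover at most half of the area. On the remaining set, $\int\ee^{2U}d\bar V\le C$ by (\ref{BM}). Hence $\bar u\ge-C$, and $u=U+O(1)\ge-C$.

If $\kappa(B(x,r))=2\pi\theta$, then $r^{2-2\theta}\lesssim a(r)\lesssim r^c$. For small $r$ this gives the first inequality in (\ref{RH}). The part of $U$ generated outside $2B$ has bounded oscillation on $B$, and (\ref{BM}) applies to the rest. After decreasing $r_0$, this gives the remaining claims.
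\end{proof}

We use the following consequences freely. For a disc $B$ of radius $r\le r_0$,
\begin{equation}\label{eight}
E(B)\le8\pi-4\eta,\qquad r^2\lesssim|B|,\qquad|2B|\lesssim|B|,\qquad\ee^{-2u}\lesssim r^2/|B|\ \text{ on }B .
\end{equation}
The first bound uses $\alpha\ge\frac14$. Moreover, $|B'|\lesssim(r'/r)^c|B|$ for discs $B'\subset B$ of radius $r'$.

\subsection{Discs of small energy and bubbles}
Fix $\eps_0>0$, small in terms of $\eta$ and the constants found so far. By Lemma \ref{Snc} and conformal invariance of the Dirichlet integral, there is $r_1\le r_0/100$ such that $\int_B(|S|+C_0)\le\eps_0$ on all discs of radius at most $r_1$. Call such a disc \emph{positive} if $E_+(B)\ge4\pi-\eps_0$, and \emph{negative} if $E_-(B)\ge4\pi-\eps_0$.

\begin{lemma}\label{quant}
There are $\delta>0$ and $L\ge1$ such that every disc with $\Lambda|B|\le\delta$ has $E(B)\le4\pi+\eps_0$. If moreover $E(B)\ge\eps_0$, then $LB$ is positive or negative.
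\end{lemma}
\begin{proof}
Otherwise take counterexamples with $\Lambda|B|\to0$ and $L\to\infty$, and use isothermal coordinates in which $B$ is the unit disc. By (\ref{RH}) and H\"older's inequality, the Euclidean tension field has $L^q$ norm $\lesssim(D|B|)^{1/2}\to0$ on each fixed disc, for some $q>1$.

By Theorem \ref{WWZ}, the maps subconverge locally, without loss of energy, to a harmonic map of the plane and finitely many harmonic spheres. Each non-constant component is holomorphic or antiholomorphic, with energy a multiple of $4\pi$. By (\ref{eight}) there is at most one, and its energy is $4\pi$. This gives both claims far along the sequence.
\end{proof}

We decrease $\delta$ so that $LB$ has radius less than $r_1$ whenever $|B|\le\delta$. The function
\[
\ell(x)=\max\{r\le r_1:E(B(x,r))\le\eps_0\}
\]
is positive and $1$-Lipschitz. Choose a maximal disjoint family of discs $B(x_j,\ell_j/100)$, where $\ell_j=\ell(x_j)$. The discs $B_j=B(x_j,\ell_j/20)$ cover $M$, and the discs $10B_j$ have bounded overlap. Put
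\[
A_j=|B_j|,\qquad E_j=E(10B_j),\qquad D_j=\int_{10B_j}\dd .
\]
Choose $\chi_j$ supported in $2B_j$ with $\sum\chi_j^2=1$ and $|\D\chi_j|^2\lesssim1/A_j$. Call $B_j$ \emph{fine} if $\Lambda A_j\le\delta'$, and \emph{coarse} otherwise. Here $\delta'\ll\delta$ is fixed below.

\begin{lemma}\label{reg}
We have $\sum_{\rm coarse}A_j^{-1}\lesssim\Lambda$. For every $j$ and every $f$ with $|\Delta f|\lesssim1+e$,
\[
\int_{6B_j}e^2\lesssim E_j\Big(D_j+\frac{E_j}{A_j}\Big),\qquad\int_{2B_j}\big(|\D f|^4+|\D^2f|^2\big)\lesssim D_j+\frac1{A_j}.
\]
\end{lemma}
\begin{proof}
Only boundedly many discs have $\ell_j=r_1$, and these have $A_j\ge c$. For the others, $E(20B_j)=\eps_0$. Intersecting discs of comparable area have comparable radii. So the discs $20B_j$ with $A_j$ in a given dyadic range have bounded overlap, and their number is bounded. Summing a geometric series gives the first claim.

Let $\chi$ equal $1$ on $6B_j$ and vanish outside $10B_j$. The $L^1$ Sobolev inequality for $\chi e$ gives
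\[
\int\chi^2e^2\lesssim E_j\Big(\int\chi^2(|\D v_+|^2+|\D v_-|^2)+\frac{E_j}{A_j}\Big).
\]
Combine this with (\ref{Boch}) and absorb, using $E_j\le\eps_0$.

Finally, $|\D f(x)|\lesssim\int(1+e)/d_g(x,\cdot)$. For $x\in4B_j$, the complement of $6B_j$ contributes $O(A_j^{-1/2})$. The rest is estimated in $L^4$ as in (\ref{pot}). The Hessian bound then follows from Bochner's formula with a cut-off function.
\end{proof}

If $B_j$ is fine, then $B(x_j,L\ell_j)$ is positive or negative by Lemma \ref{quant}. By (\ref{eight}), two such discs with centres at distance at most $r_0/2$ intersect and have the same sign. So they fall into boundedly many well separated classes. In each class select a disc $B(a_i,\lambda_i)$ of least radius, and call it a \emph{bubble}. If the fine disc $B_j$ belongs to the class of $a_i$, then
\begin{equation}\label{comp}
\ell_j\lesssim\bar d(x,a_i)+\lambda_i\lesssim\ell_j\qquad\text{for }x\in10B_j .
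\end{equation}
The first inequality holds because $B(x_j,\ell_j)$ cannot contain the bubble.

Let $U_i$ be the disc centred at $a_i$ with $\Lambda|8U_i|=\delta$. We fix $\delta'$ so small that $U_i$ contains $B(a_i,2\lambda_i)$ and all these discs $10B_j$. Coarse discs meeting $4U_i$ have radius at least a fixed multiple of that of $U_i$. Hence
\begin{equation}\label{ell}
\ell(x)\gtrsim\bar d(x,a_i)\qquad\text{on }4U_i .
\end{equation}
For a positive bubble, Lemma \ref{quant} gives the first two of the following bounds. The third follows by applying the proof of Lemma \ref{reg} to $v_-$ alone.
\begin{equation}\label{pos}
E(8U_i)\le4\pi+\eps_0,\qquad E_-(8U_i)\le2\eps_0,\qquad\int_{4U_i}e_-^2\lesssim\Lambda .
\end{equation}

\subsection{A Wente inequality with remainder}
Let $B$ be a small disc, and let $z$ be a centred isothermal coordinate mapping $2B$ onto the unit disc. For a Lipschitz function $Z$ with values in some $\mathbb C^l$ and support in $B$, put
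\[
\sD=\int|dZ|^2,\qquad\omega=\operatorname{Im}(\bar Z\cdot dZ),\qquad\Psi(a)=\int d\log|z-a|\wedge\omega .
\]
The function $\Psi$ is continuous, harmonic outside $B$, and zero at infinity. So its maximum is non-negative and is attained in the closed unit disc. Let $Q=\sD-\max\Psi$.

\begin{lemma}\label{wente}
\begin{itemize}
\item[i)] We have $|\Psi|\le\sD$ and $\Psi\ge-Q$.
\item[ii)] There is $Z^\sharp\ge|Z|$, supported in $\{|z|\le3\}$, with $\int|dZ^\sharp|^2\lesssim Q$. Moreover, $\|Z\|^2_{L^q(dz)}+\|dZ\|^2_{L^s(dz)}\lesssim Q$ for all $q<\infty$ and $s<2$.
\item[iii)] If $f$ is a function on $M$ with $\|\Delta f\|_1\lesssim1$, then
\[
2\int df\wedge\omega=\frac1\pi\int_{2B}\Psi\,\Delta f\,dV+O\big(\|\,|Z|\,|dZ|\,\|_{L^1(dz)}\big).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Expand $Z=\sum Z_l(r)\ee^{il\theta}$ in polar coordinates around $a$. Then
\[
\sD\mp\Psi(a)=2\pi\int\sum_l\Big(|Z_l'|^2+\frac{l^2\mp l}{r^2}|Z_l|^2\Big)r\,dr\ge0 .
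\]
The same computation in the coordinate $(z-a)/(z-a')$ gives $\Psi(a)-\Psi(a')\le\sD$. This proves i).

Now let $a$ be a maximum point and write $Z=Z_0+Z_1\ee^{i\theta}+Z^\perp$. Since $l^2-l\ge l^2/2$ for $l\ne0,1$, the function $Z^\sharp=|Z_0|+|Z_1|+|Z^\perp|$ has the stated properties. The only part of $dZ$ not bounded in $L^2$ by $CQ^{1/2}$ has size $|Z_1|/|z-a|$. So ii) follows from the Sobolev and H\"older inequalities.

For iii), subtract from $f$ the logarithmic potential of $\Delta f\,dV|_{2B}$. The difference is harmonic on $2B$, and its gradient is bounded in $L^1(dz)$ by Green's representation for $\bar g$. Hence this gradient is bounded on $B$.
\end{proof}

We apply the lemma in a special gauge. Let $\mathcal L$ be a Hermitian line bundle with connection whose curvature differs from $\Delta f$ by a bounded function. By (\ref{pot}) there is $\tilde f$ with $|\D(\tilde f-f)|\lesssim1$ such that $\Delta\tilde f$ equals the curvature on $2B$. In a suitable unitary frame on $2B$, the connection form is then $\pm{*d\tilde f}$.

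Let $\mathcal O(1)\subset S^2\times\mathbb C^2$ be the conjugate of the tautological bundle, so that $\mathcal O(2)=TS^2$. The Hopf fibration maps the unit three-sphere to a sphere of radius $\frac12$. So the second fundamental form of $\phi^*\mathcal O(l)\subset(\mathbb C^2)^{\otimes l}$ has squared norm $le/2$. A section $\xi$ of $\phi^*\mathcal O(l)\otimes\mathcal L$ supported in $B$ thus becomes a vector valued function $Z$ with $|Z|=|\xi|$, and
\begin{equation}\label{gauge}
\int|\D\xi|^2=\sD+2\int d\tilde f\wedge\omega+\int\Big(|\D\tilde f|^2-\frac l2e\Big)|Z|^2 .
\end{equation}
Here we have replaced $Z$ by $\bar Z$ if necessary to fix the sign. If $B=2B_j$ and $\int_{4B_j}|\Delta\tilde f|\le2\eps_0$, Lemma \ref{wente} gives
\begin{equation}\label{small}
2\Big|\int d\tilde f\wedge\omega\Big|\le\frac12\sD+\frac C{A_j}\int|Z|^2 .
\end{equation}

\subsection{Potentials and their time derivatives}
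Let $\bar K$ be the $g$-mean of $K$. Define $k$, $y$ and $y_e$, which are smooth in space and time, by
\[
\Delta k=K-\bar K,\qquad\Delta y=J-\ee^{2k}\!\int J,\qquad\Delta y_e=e-E\,\ee^{2k}.
\]
We normalise them so that $d\mu=\ee^{2k}dV$ is a probability measure and $\int y\,d\mu=\int y_e\,d\mu=0$. Green's representation for $\bar g$ gives $k=-u+O(1)$. So $\ee^{2k}\lesssim1$, and $\mu$ is comparable to $d\bar V$. It also gives
\begin{equation}\label{logpot}
y(x)=\frac1{2\pi}\int\log\bar d(x,\cdot)\,J\,dV+O(1),
\end{equation}
and likewise for $y_e$. In particular $y_e\le C$ and $\|y\|_2+\|y_e\|_2\lesssim1$.

\begin{lemma}\label{hardy}
Every vector field $Y$ satisfies
\[
\int\big(|\D k|^2+|\D y|^2\big)|Y|^2\lesssim\|\D Y\|_2^2+\Lambda^{1/2}\|Y\|_4^2 .
\]
\end{lemma}
\begin{proof}
Apply (\ref{gauge}) and (\ref{small}) to $\chi_jY$, with $\mathcal L=TM$, $l=0$ and $f=k$. Use Lemma \ref{reg} for $y$. This bounds the left side by a multiple of
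\[
\|\D Y\|_2^2+\sum_j(D_j+A_j^{-1})^{1/2}\|Y\|^2_{L^4(2B_j)} .
\]
The coarse discs contribute $O(\Lambda^{1/2}\|Y\|_4^2)$. On a fine disc $D_j\lesssim A_j^{-1}$. By (\ref{RH}) and the Sobolev inequality for $\bar g$, its term is $\lesssim\int_{2B_j}|\D Y|^2+\fint_{2B_j}|Y|^2$. By (\ref{comp}), it remains to show that
\[
\int_{U_i}\frac{|Y|^2}{(\bar d(\cdot,a_i)+\lambda_i)^2}\,d\bar V\lesssim\|\D Y\|_2^2 .
\]
For $\lambda_i\le r\le r_1$, the disc $B(a_i,r)$ has total curvature in $[\pi/2,2\pi-\eta]$. So the holonomy of its boundary is bounded away from the identity, and $\oint|Y|^2d\theta\lesssim\oint|\D_\theta Y|^2d\theta$ on this circle. Integrate with respect to $dr/r$. On $B(a_i,\lambda_i)$, use Poincar\'e's inequality for $|Y|$ on $B(a_i,2\lambda_i)$.
\end{proof}

\begin{lemma}\label{time}
Let $\zeta=\partial_tk-\frac12S$. Every function $w$ satisfies
\[
\Big|\int\zeta w\Big|+\Big|\int w\,\partial_ty\Big|\lesssim[w]:=\Lambda^{1/2}\|w\|_2+\Lambda\|w\|_1 .
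\]
\end{lemma}
\begin{proof}
We have $\partial_td\mu=2\zeta\,d\mu$. Also $\partial_t(J\,dV)=\dv\Xi\,dV$, with $|\Xi|\lesssim|\tau|\sqrt e$. By (\ref{eK}) and (\ref{Lap}),
\begin{align*}
\Delta\zeta&=\alpha\dv\dv\sT+2\alpha\dv(\sT\D k)+\bar KS-\bar K',\\
\Delta\partial_ty&=\dv\Xi+2\alpha\dv(\sT\D y)-2\zeta\ee^{2k}\!\int J .
\end{align*}
Suppose first that $\int w=0$, and let $\Delta f=w$ with $\int f=0$. By Lemma \ref{hardy} and (\ref{pot}),
\[
\big\|(|\D k|+|\D y|)\D f\big\|_2\lesssim\|w\|_2+\Lambda^{1/2}\|w\|_1 .
\]
Testing the first equation with $f$ and using (\ref{pot}) gives $|\int\zeta w|\lesssim[w]$. Since $\int\zeta\,d\mu=0$, a general $w$ may be replaced by $w-\ee^{2k}\int w$.

The second equation is treated in the same way. Its last term contributes at most $C[\ee^{2k}f]\lesssim\Lambda\|w\|_1$. The mean value is controlled by $|\int\partial_ty\,d\mu|=2|\int y\zeta\,d\mu|\lesssim\Lambda$.
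\end{proof}

Our weight is
\[
W=\ee^{2\psi},\qquad\psi=k-\tfrac12y .
\]
Note that $\Delta\psi=K-\frac12J+O(1)$. We also recall the isoperimetric inequality on $S^2$. If $\phi(\partial B)$ has length $\mathrm{len}$, then
\begin{equation}\label{iso}
\operatorname{dist}\Big(\int_BJ,\ 4\pi\mathbb Z\Big)\lesssim\mathrm{len}^2 .
\end{equation}
For $B=B(x,r)$ we have $\mathrm{len}(r)^2\lesssim r\frac d{dr}E(B(x,r))$.

\begin{lemma}\label{weight}
Let $B_j$ be fine. On $2B_j$ we have $W^{-1}\lesssim\ee^{2u}\ell_j^2$ if its bubble is positive, and $W\lesssim A_j$ if its bubble is negative.
\end{lemma}
\begin{proof}
Let the bubble be positive, and let $x\in2B_j$ and $r\le r_0/2$. By (\ref{eight}), $E_-(B(a_i,r_0))\le4\pi-3\eta$. So $J(r):=\int_{B(x,r)}J\ge-4\pi+3\eta$. If $r\ge r_x:=\bar d(x,a_i)+\lambda_i$, the disc contains the bubble, and $J(r)\ge2\eta$. By (\ref{iso}), it follows that
\[
J(r)\ge-C\,\mathrm{len}(r)^2\ \text{ for all }r,\qquad J(r)\ge4\pi-C\,\mathrm{len}(r)^2\ \text{ for }r\ge r_x .
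\]
Since $\int\mathrm{len}(r)^2dr/r\lesssim E$, formulas (\ref{logpot}) and (\ref{comp}) give
\[
y(x)=-\frac1{2\pi}\int_0^{r_0/2}J(r)\frac{dr}r+O(1)\le2\log\ell_j+C .
\]
This is the first claim. For a negative bubble we get $y\ge-2\log\ell_j-C$ by symmetry. Then $W\lesssim\ee^{-2u}\ell_j^2\lesssim\ell_j^4/A_j\lesssim A_j$ by (\ref{eight}).
\end{proof}

\subsection{The weighted antiholomorphic energy}
Put $\xi=\sqrt W\,v_-$ and $F=\int|\xi|^2$. The bundle of $v_-$ has curvature $K+J$. So it equals $\phi^*\mathcal O(3)\otimes\mathcal L$, where $\mathcal L$ has curvature $K-\frac12J$. We use (\ref{gauge}) with $l=3$ and $f=\psi$.

For each positive bubble choose $\vartheta_i$ equal to $1$ on $U_i$ and supported in $2U_i$. Choose $\vartheta_0$ with $\vartheta_0^2+\sum\vartheta_i^2=1$. We can arrange that all these functions have gradient $O(\Lambda^{1/2})$. Let $Q_i$ and $Z_i^\sharp$ be given by Lemma \ref{wente} for $\vartheta_i\xi$ and $B=2U_i$.

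\begin{prop}\label{key}
We have $F'+c\sum_iQ_i\le C\Lambda(1+F)$, where the sum runs over the positive bubbles.
\end{prop}
\begin{proof}
By (\ref{v}) and an integration by parts,
\begin{equation}\label{Fp}
F'=-2\qq(\xi)+\int(2\zeta-\partial_ty)|\xi|^2,\qquad\qq(\xi)=\int|\D\xi|^2+\big(V_--|\D\psi|^2\big)|\xi|^2 .
\end{equation}
Let $\mathcal E=\Lambda(1+F)+\Lambda^{1/2}\|\xi\|_4^2+\Lambda^{1/3}\|\xi\|_6^2$. By Lemma \ref{time}, the last integral in the formula for $F'$ is $O(\mathcal E)$. By (\ref{pot}), so is $\int|\D\psi||\xi|^2$.

We have $V_--\frac32e=(3\alpha-\frac12)e_+-(\frac52-\alpha)e_-\ge-\frac52e_-$. So (\ref{gauge}) gives, for any cut-off $\chi$ supported in a small disc,
\begin{equation}\label{loc}
\qq(\chi\xi)\ge\sD+2\int d\tilde\psi\wedge\omega-C\int\big(e_-+|\D\psi|\big)|\chi\xi|^2 .
\end{equation}
Whenever $\sum\chi^2=1$, we have $\qq(\xi)=\sum\qq(\chi\xi)-\sum\int|\D\chi|^2|\xi|^2$. In particular,
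\[
\qq(\xi)\ge\qq(\vartheta_0\xi)+\sum_i\qq(\vartheta_i\xi)-C\Lambda F .
\]

\emph{Step 1: away from the positive bubbles.} Let $\xi_0=\vartheta_0\xi$. Localise with the $\chi_j$, and use (\ref{loc}) and (\ref{small}). This gives
\[
\qq(\xi_0)\ge\tfrac12\big\|\D|\xi_0|\big\|_2^2-C\sum_j\int_{2B_j}(A_j^{-1}+e)|\xi_0|^2-C\mathcal E .
\]
By Lemma \ref{reg}, the coarse discs contribute $O(\Lambda^{1/2}\|\xi\|_4^2)$. The fine discs of positive bubbles contribute nothing. By Lemmas \ref{weight} and \ref{reg}, a fine disc of a negative bubble contributes $O(E_j+A_jD_j)$, and these terms have bounded sum. The Gagliardo--Nirenberg inequality now gives
\[
\qq(\xi_0)\ge c\Lambda^{1/4}\|\xi_0\|_8^2-C\mathcal E .
\]

\emph{Step 2: the curvature of $\mathcal L$ near a positive bubble.} Let $z$ map $4U_i$ onto the unit disc. Let $r_*$ be a radius with $E_+(\{|z|<r_*\})=4\pi$, or $r_*=1$ if there is none. Decompose $(K-\frac12J)dV=\nu_1-\nu_2-\nu_3$ into the non-negative measures
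\begin{gather*}
\nu_1=\big(\tfrac12S^++(\tfrac12+\alpha)e_-\big)dV,\qquad\nu_2=(\tfrac12-\alpha)e_+\mathbf 1_{|z|<r_*}dV,\\
\nu_3=\big(\tfrac12S^-+(\tfrac12-\alpha)e_+\mathbf 1_{|z|>r_*}\big)dV .
\end{gather*}
The mass of $\nu_1$ is at most $3\eps_0$. The mass of $\nu_2$ is at most $4\pi(\frac12-\alpha)\le\pi$. This is the decisive use of $\alpha\ge\frac14$.

We claim that $\nu_3$ gives mass $O(\rho^c)$ to every coordinate disc of radius $\rho$. This is clear for $S^-dV$. For $r\in[r_*,1]$ put
\[
G(r)=E(\{|z|<r\})-4\pi\ge0,\qquad H(r)=E_-(\{|z|<r\}).
\]
By (\ref{pos}), both are small and $H(r)\lesssim r^c$. The integral of $J$ over $\{|z|<r\}$ equals $4\pi+G-2H$. So (\ref{iso}) gives $G\le Cr^c+CrG'$. Integrating from $r$ to $1$, we find $G(r)\lesssim r^c$ with a smaller $c$.

Thus a disc of radius $\rho$ centred at $z$ has mass $O((|z|+\rho)^c)$. If $\rho\ll|z|$, it lies in some $2B_j$ by (\ref{ell}). Then Lemma \ref{reg} and the Cauchy--Schwarz inequality bound its mass by $C(\rho/|z|)^c$. Taking the geometric mean proves the claim.

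The logarithmic potential $f_3$ of $\nu_3$ therefore has gradient bounded in $L^s(dz)$ on the unit disc, for some $s>2$. Indeed, the part of the kernel at distance about $\rho$ contributes $O(\rho^{c-1})$ in $L^\infty$ and $O(\rho)$ in $L^1$. Interpolate and sum over dyadic $\rho$.

\emph{Step 3: the estimate near a positive bubble.} Let $Z$ represent $\vartheta_i\xi$. By Lemma \ref{wente} i) and the mass bounds,
\[
\sD+\frac1\pi\int\Psi\,d(\nu_1-\nu_2)\ge\sD-\max\Psi-\frac{3\eps_0}\pi Q_i\ge\frac12Q_i .
\]
The term $\frac1\pi\int\Psi\,d\nu_3=2\int df_3\wedge\omega$ and the error in Lemma \ref{wente} iii) are both $\lesssim\|Z\|_{L^q(dz)}Q_i^{1/2}$ for some finite $q$. This follows from H\"older's inequality and Lemma \ref{wente} ii). Interpolate $L^q(dz)$ between $L^2(dz)$ and $L^{2q}(dz)$. Since $\|Z\|_{L^2(dz)}^2\lesssim\Lambda F$, these two terms together are at most $\frac14Q_i+C\Lambda F$.

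By (\ref{pos}), $\int e_-|Z|^2\lesssim\mathcal E$. So (\ref{loc}) gives
\[
\qq(\vartheta_i\xi)\ge\tfrac14Q_i-C\mathcal E .
\]
Also $\Lambda^{1/4}\|\vartheta_i\xi\|_8^2\lesssim Q_i$, by (\ref{RH}) and Lemma \ref{wente} ii).

\emph{Step 4: conclusion.} The number of bubbles is bounded, so Steps 1 and 3 yield
\[
\qq(\xi)\ge c\Lambda^{1/4}\|\xi\|_8^2+c\sum_iQ_i-C\mathcal E .
\]
H\"older's and Young's inequalities give $\mathcal E\le\eps\Lambda^{1/4}\|\xi\|_8^2+C_\eps\Lambda(1+F)$ for every $\eps>0$. Insert both estimates into (\ref{Fp}).
\end{proof}

By Gronwall's lemma, $F$ is bounded and $\sum Q_i$ is dominated by an integrable function of time. Reversing the orientation of $M$ defines $Q_i$ for the negative bubbles, with the same conclusion.

\subsection{Non-concentration of the energy}
\begin{proof}[Proof of Theorem \ref{C} i)]
Let $\mathcal G=\int|\D y_e|^2$. Suppose that a disc $B(a,\lambda)$ has energy at least $\pi$. For $r$ between $\lambda$ and a small fixed radius, the flux of $\D y_e$ through $\partial B(a,r)$ is at least $\pi-Cr^2\ge\pi/2$. Hence
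\begin{equation}\label{G}
\log(1/\lambda)\lesssim1+\mathcal G .
\end{equation}
By (\ref{Coul}) and (\ref{eK}),
\[
\mathcal G'=2\int y_e\dd+4E\int y_e\zeta\,d\mu-2\int\langle\sT,\D^2y_e\rangle+2\alpha\int\sT(\D y_e,\D y_e).
\]
The first two terms are at most $C\Lambda$, by $y_e\le C$ and Lemma \ref{time}. Lemma \ref{reg} applies to the other two. The coarse discs contribute $O(\Lambda)$, so
\[
\mathcal G'\le C\Lambda+C\sum_{\rm fine}A_j^{-1/2}\|\sT\|_{L^2(B_j)} .
\]

Let $B_j$ be a fine disc of the positive bubble at $a_i$, and put
\[
\eps_j^2=E_j+A_jD_j,\qquad N_j^2=\int_{B_j}|dZ_i^\sharp|^2+\fint_{B_j}|Z_i^\sharp|^2 .
\]
Then $\sum\eps_j^2\lesssim1$. Lemma \ref{reg} gives $\|v_+\|_{L^4(B_j)}\lesssim A_j^{-1/4}\eps_j$. Lemma \ref{weight}, the case $p=6$ of (\ref{RH}), and Sobolev's inequality give
\[
\int_{B_j}|v_-|^4\lesssim\ell_j^4\int_{B_j}|\xi|^4\ee^{6u}d\bar V\lesssim A_j^3N_j^4 .
\]
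Since $|\sT|^2=8e_+e_-$, we obtain $A_j^{-1/2}\|\sT\|_{L^2(B_j)}\lesssim\eps_jN_j$.

Now use (\ref{comp}) and Poincar\'e's inequality for the compactly supported function $Z_i^\sharp$, on a cylinder of length $O(\log(1/\lambda_i))$ capped by a disc. With (\ref{G}), this gives
\[
\sum_jN_j^2\lesssim\big(1+\log(1/\lambda_i)\big)^2Q_i\lesssim(1+\mathcal G)^2Q_i .
\]
Negative bubbles are treated symmetrically. Therefore
\[
\mathcal G'\le C\Lambda+C(1+\mathcal G)\Big(\sum_iQ_i\Big)^{1/2},
\]
and $\mathcal G$ is bounded on $[0,T)$ by Gronwall's lemma.

On the other hand, the limit map in Proposition \ref{model} has energy at least $4\pi$. So there are $g(t_j)$-balls with radii tending to zero and energy at least $\pi$. Since $u\ge-C$, they lie in $\bar g$-discs with radii tending to zero. This contradicts (\ref{G}).
\end{proof}

\end{document}
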